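\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalheight=22 true cm, totalwidth=16 true cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{thm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\wotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\lt}{\langle}
\newcommand{\gt}{\rangle}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\cf}{\emph{cf.}~}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Tot}{Tot}

\title{A short proof of derived Tate acyclicity for Banach rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
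Let $R$ be any commutative Banach ring with an ultrametric norm. We give a direct proof of the theorem of Bambozzi and Kremnizer that the derived rational localizations of $R$ form a derived sheaf on the homotopical Huber spectrum. We homogenize the equations of a standard rational cover and contract the resulting \v{C}ech complex one monomial at a time. The argument uses no Noetherian approximation, no earlier acyclicity theorem and no reduction to Laurent covers, and it shows that the derived Tate--\v{C}ech complex is contractible. We also obtain the comparison with $\Spa(R)$ for every Banach--Tate ring.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The structural pre-sheaf on the adic spectrum of a non-Archimedean Banach ring $R$ need not be a sheaf (\cf \cite{Hub94}, \cite{BV}, \cite{Mih}). Bambozzi and Kremnizer \cite{BK} found that this defect disappears when the quotients defining rational localizations are replaced by the Koszul complexes
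\[ R\Big\lt \frac{f_1}{f_0},\dots,\frac{f_n}{f_0}\Big\gt^h = K_{R\lt X_1,\dots,X_n\gt}(f_0X_1-f_1,\dots,f_0X_n-f_n), \]
where $f_0,\dots,f_n$ generate the unit ideal. Their main theorem says that the map from $R$ to such an algebra is a homotopy epimorphism and that the derived Tate--\v{C}ech complex of a standard rational cover is strictly exact. These algebras therefore form a derived sheaf on a spectral space, the homotopical Huber spectrum. They assume that $R$ is a suitable colimit of affinoid algebras over a strongly Noetherian Tate ring with a uniform unit. In this work we prove the theorem for every $R$, with contractibility in place of strict exactness.

The proof in \cite{BK} starts from the acyclicity theorem of Tate and Huber for strongly Noetherian rings, passes to a colimit of bornological modules, and reaches $R$ by a derived base change. Another approach, due to Clausen and Scholze, is descent for solid modules (\cf \cite[Lectures XIII--XIV]{Sch}, \cite{And}, \cite{RC}), and a general bornological framework is developed in \cite{BKK}. The proofs known to us all depend on some form of Tate's reduction (\cf \cite[\S 8.2.2]{BGR}, \cite[\S 2.4]{KL}). There one refines a rational cover in several stages until only covers with two members remain, computes in that case, and carries the result back through the refinements.

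Our argument treats the given cover at once. Its members are defined by the equations $f_iT_j=f_jT_i$ on the $n+1$ standard polydiscs of projective space. After a twist, the Koszul complex of these equations involves only line bundles $\mathcal O(w)$ with $w\ge0$. Their augmented \v{C}ech complexes are contractible, because a Laurent monomial of non-negative degree has a non-negative exponent. Finally, evaluation at $T=f$ splits $R$ off the complex of global sections. This observation and one geometric series prove the theorem, using only elementary facts about cones and homotopies.

The ingredients have well-known sources. The contraction by monomials comes from Serre's computation of the cohomology of projective space \cite{Ser}, and the use of a Koszul complex is in the spirit of Beilinson's resolution of the diagonal \cite{Bei}. The closest earlier argument is Huber's proof of sheafiness for rings with a Noetherian ring of definition \cite{Hub94}, extended by Zavyalov \cite{Zav}. It works on a blow-up and needs finiteness theorems for its cohomology, which we avoid by staying on the ambient projective space. Proposition \ref{prop:key} is a statement of descendability in the sense of Mathew \cite{Mat}. Lemma \ref{lemma:shift} is a variant of the division argument with which Ben-Bassat and Mukherjee \cite{BM} obtain homotopy epimorphisms. What is new here is the proof of acyclicity.

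Section \ref{sec:complexes} fixes the language. The proof just described occupies Section \ref{sec:core}. The remainder of Section \ref{sec:main} deduces the sheaf property, the bornological case and the comparison with $\Spa(R)$. The comparison is a functor from the site $\Spa(R)$ to the homotopical site, so on points it goes opposite to the arrow printed in \cite{BK} (\cf Remark \ref{rmk:direction}). In Section \ref{sec:examples} we show that it is an equivalence for the non-sheafy ring studied in \cite{BK}, but not in general. No result of \cite{BK} is used.

\section{Complexes of Banach modules} \label{sec:complexes}

In this section we collect conventions and definitions. Banach rings are commutative, all norms are ultrametric, and ring norms are taken to be submultiplicative. We fix a Banach ring $R$ and write $\wotimes$ for the completed tensor product over $R$. Maps and homotopies between complexes of Banach modules are bounded and $R$-linear. Complexes have finitely many non-zero terms unless we say otherwise.

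An \emph{equivalence} is a chain homotopy equivalence, that is, a chain map with contractible cone. Equivalences are preserved by tensor products, and contractible complexes are strictly exact. A class of complexes is \emph{thick} if it is closed under equivalences, shifts, cones and retracts. For example, the complexes $M$ such that $M\wotimes C$ is contractible, for a fixed $C$, form a thick class. The total complex of a finite double complex is an iterated cone of shifts of its rows, and also of its columns. So it lies in any thick class that contains all the rows or all the columns.

For a set $S$ let $c^0(S)$ be the module of families in $R$ indexed by $S$ and tending to zero, with the supremum norm. It is projective, since bounded families lift along strict epimorphisms, and $c^0(S)\wotimes M$ is the module of such families in $M$. Hence for complexes of modules $c^0(S)$ the tensor product is already derived, and strict exactness is the same as contractibility.

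A \emph{dg-algebra} is a complex $B$ in degrees $\le0$ with a bounded, unital, associative and graded commutative product satisfying the Leibniz rule. We write $H^0(B)$ for the abstract ring $B^0/dB^{-1}$. For $b\in B^{-1}$, multiplication by $b$ on a dg-module is a null-homotopy of multiplication by $db$. Thus an element of $B^0$ that is invertible in $H^0(B)$ acts by an equivalence. For elements $a_j$ of a Banach $R$-algebra $P$, the \emph{Koszul complex} $K_P(a_1,\dots,a_n)$ is the exterior algebra over $P$ on symbols $e_j$ of degree $-1$, with $de_j=a_j$.

\begin{defn} \label{defn:localization}
A tuple $f=(f_0,\dots,f_n)$ in $R$ is \emph{unimodular} if it generates the unit ideal. Its \emph{derived rational localization} is the dg-algebra
\[ K_f=K_{R\lt X_1,\dots,X_n\gt}(f_0X_1-f_1,\dots,f_0X_n-f_n). \]
Its \emph{standard rational cover} consists of the derived rational localizations
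\[ K_i=K_{R\lt X_j\,:\,j\ne i\gt}(f_iX_j-f_j : j\ne i),\qquad 0\le i\le n. \]
\end{defn}

A map $R\to B$ is a \emph{homotopy epimorphism} if the multiplication $B\wotimes^{\mathbb L}B\to B$ is invertible in the derived category. Finitely many homotopy epimorphisms $R\to B_i$ form a \emph{homotopy Zariski cover} if the derived base change functors are jointly conservative. The \emph{derived Tate--\v{C}ech complex} of derived rational localizations $B_0,\dots,B_n$ is
\[ C(B_0,\dots,B_n)=\Tot\Big(R\to\prod_iB_i\to\prod_{i<j}B_i\wotimes B_j\to\cdots\Big)=\widehat{\bigotimes_i}\,\Tot(R\to B_i). \]
Its \emph{full} version uses all sequences of indices instead of the increasing ones. That version is unbounded, and is totalized in the category of complete bornological modules.

\begin{rmk} \label{rmk:simplicial}
One may regard $K_f$ as a simplicial Banach algebra. For $r$ large, map $Q=R\lt r^{-1}Z_1,\dots,r^{-1}Z_n\gt$ to $R\lt X\gt$ by $Z_j\mapsto f_0X_j-f_j$ and to $R$ by $Z_j\mapsto0$, and form the bar construction $[q]\mapsto R\lt X\gt\wotimes Q^{\wotimes q}$. Its chain complex is homotopy equivalent to $K_f$, compatibly with the units, because the bar and Koszul complexes are both $R$-split projective resolutions of the $Q$-module $R$. Being a homotopy epimorphism or a cover depends only on the complexes and their units, so we can work with $K_f$ throughout.
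\end{rmk}

\section{Derived acyclicity and the homotopical Huber spectrum} \label{sec:main}

In this section we first prove the two assertions of the main theorem, and then draw their consequences for spectra.

\subsection{Localizations and covers of Banach rings} \label{sec:core}

We fix a unimodular tuple $f=(f_0,\dots,f_n)$, with standard rational cover $K_0,\dots,K_n$.

\begin{lemma} \label{lemma:shift}
Let $B$ be a dg-algebra. Suppose that $f_0$ is invertible in $H^0(B)$ and that each $f_j/f_0$ is the class of a power-bounded element of $B^0$. Then $B\to B\wotimes K_f$ is an equivalence.
\end{lemma}
\begin{proof}
As $K_f$ is the tensor product of the complexes $K_{R\lt Y\gt}(f_0Y-f_j)$, it is enough to treat one such factor. Its tensor product with $B$ is the cone of $f_0Y-f_j$ on $B\lt Y\gt$. This cone contains $B$, as the constants of the target, and the inclusion is split in each degree. The shift
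\[ \sigma\Big(\sum_{m\ge0}b_mY^m\Big)=\sum_{m\ge0}b_{m+1}Y^m \]
identifies $B\lt Y\gt/B$ with $B\lt Y\gt$. So the quotient of the cone by $B$ is the cone of $\sigma\circ(f_0Y-f_j)=f_0-f_j\sigma$, and we must show that this operator is an equivalence.

Let $x$ be a power-bounded lift of $f_j/f_0$. The operator is homotopic to $f_0(1-x\sigma)$, and $f_0$ acts by an equivalence. The series $\sum_m x^m\sigma^m$ converges pointwise, is bounded by the ultrametric inequality, and inverts $1-x\sigma$.
\end{proof}

\begin{prop} \label{prop:epi}
The map $K_f\to K_f\wotimes K_f$, $b\mapsto b\otimes1$, is an equivalence. Hence $R\to K_f$ is a homotopy epimorphism.
\end{prop}
\begin{proof}
In $H^0(K_f)$ we have $f_j=f_0X_j$. So $f_0$ generates the unit ideal, $f_j/f_0=X_j$, and Lemma \ref{lemma:shift} applies. The multiplication is a left inverse of this equivalence, so it is an equivalence too.
\end{proof}

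In the same way, adjoining to $K_i$ a variable for the redundant fraction $f_i/f_i$ gives an equivalent algebra. The next proposition is the main step.

\begin{prop} \label{prop:key}
A thick class that contains all dg-modules over each of $K_0,\dots,K_n$ contains $R$.
\end{prop}
\begin{proof}
For $I\subset\{0,\dots,n\}$ and $w\ge0$, let $P_I(w)$ be the module $c^0$ on the set of Laurent monomials
\[ T^a=T_0^{a_0}\cdots T_n^{a_n},\qquad a_0+\dots+a_n=w,\qquad a_j\ge0\ \text{ for } j\notin I. \]
The inclusions among these modules give an alternating \v{C}ech complex
\begin{equation} \label{eq:cech}
0\to P_\emptyset(w)\to\prod_iP_{\{i\}}(w)\to\prod_{i<j}P_{\{i,j\}}(w)\to\cdots,
\end{equation}
and this complex is contractible. Indeed, as $w\ge0$, for every $a$ we can choose an index $k(a)$ with $a_{k(a)}\ge0$. Adding $k(a)$ to $I$ does not affect whether $T^a$ lies in $P_I(w)$. Write $c_{i_1\dots i_p}(a)$ for the coefficient of $T^a$ in a component of an alternating cochain $c$. Then
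\[ (sc)_{i_1\dots i_p}(a)=c_{k(a)\,i_1\dots i_p}(a) \]
defines a map $s$ of norm at most $1$, and $\delta s+s\delta=1$ for the \v{C}ech differential $\delta$.

Now let $\Lambda$ be the exterior algebra over $\Z$ on $N=n(n+1)$ symbols $e_{ij}$, $i\ne j$. Define Koszul complexes $E_I$ by
\[ E_I^{-q}=P_I(N-q)\otimes_\Z\Lambda^q\quad(0\le q\le N),\qquad de_{ij}=f_iT_j-f_jT_i. \]
We make three observations.

\begin{enumerate}
\item \emph{If $i\in I$, then $E_I$ is a dg-module over $K_i$.} Let $X_j$ act as $T_j/T_i$ and $e_j$ as $e_{ij}/T_i$. The operators $T_j/T_i$ are isometries, so the action extends to convergent power series. It satisfies the Leibniz rule because $d(e_{ij}/T_i)=f_iT_j/T_i-f_j$.

\item \emph{$E_\emptyset$ is equivalent to $\Tot\big(\prod_iE_{\{i\}}\to\prod_{i<j}E_{\{i,j\}}\to\cdots\big)$.} In Koszul degree $-q$, the double complex augmented by $E_\emptyset$ is a finite sum of copies of \eqref{eq:cech} with $w=N-q\ge0$. So its total complex is contractible.

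\item \emph{$R$ is a retract of $E_\emptyset$.} The module $E_\emptyset^0$ consists of the homogeneous polynomials of degree $N$. Evaluation at $T=f$ kills $f_iT_j-f_jT_i$, so it is a chain map $E_\emptyset\to R$. If $\sum u_jf_j=1$, then $1\mapsto(\sum u_jT_j)^N$ is a section.
\end{enumerate}
The given class contains $E_I$ for $I\neq\emptyset$ by (1), then $E_\emptyset$ by (2), and then $R$ by (3).
\end{proof}

\begin{thm}[Derived Tate acyclicity] \label{thm:tate}
Let $R$ be any non-Archimedean Banach ring. The derived Tate--\v{C}ech complex of a standard rational cover of $R$ is contractible, and so is its full version. In particular both are strictly exact. Moreover, the cover is a homotopy Zariski cover.
\end{thm}
\begin{proof}
Put $C=C(K_0,\dots,K_n)$. Since $\Tot(R\to K_i)$ is a tensor factor of $C$, Proposition \ref{prop:epi} shows that $K_i\wotimes C$ is contractible. A dg-module $M$ over $K_i$ is a retract of $M\wotimes K_i$ as a complex, so $M\wotimes C$ is contractible. By Proposition \ref{prop:key}, so is $R\wotimes C=C$.

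For the full version put $D=\prod_iK_i$. The complexes $M$ for which
\[ \Tot(M\to M\wotimes D\to M\wotimes D\wotimes D\to\cdots) \]
is contractible form a thick class. It contains the dg-modules over $D$, hence those over each $K_i$, by the contraction $m\otimes d_1\otimes d_2\otimes\cdots\mapsto md_1\otimes d_2\otimes\cdots$. So it contains $R$.

Finally, let $M$ be an object of the derived category with $M\wotimes K_i\cong0$ for all $i$. Then tensoring with $\Tot(R\to K_i)$ does not change $M$, and so $M\cong M\wotimes C\cong0$.
\end{proof}

Proposition \ref{prop:epi} and Theorem \ref{thm:tate} contain \cite[Propositions 4.27 and 4.29]{BK}.

\subsection{The derived structural sheaf}

For unimodular tuples $f$ and $g$, write $f\le g$ if $K_f\to K_f\wotimes K_g$ is an equivalence. The derived tensor product is the coproduct of simplicial $R$-algebras. So, by Proposition \ref{prop:epi}, the space of maps $K_g\to K_f$ is contractible if $f\le g$, and empty otherwise. The spectra of the derived rational localizations thus form a partially ordered set $\Rat(R)$, with a tautological pre-sheaf of simplicial Banach algebras $\mathcal O\colon f\mapsto K_f$. The largest element is $R$ and the smallest is $K_{(0,1)}\simeq0$.

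Let $fg$ be the tuple $(f_ig_j)$, with first entry $f_0g_0$. By Lemma \ref{lemma:shift}, both maps
\[ K_{fg}\longrightarrow K_{fg}\wotimes K_f\wotimes K_g\longleftarrow K_f\wotimes K_g \]
are equivalences. Indeed, $f_i/f_0$ and $g_j/g_0$ are classes of variables in $H^0(K_{fg})$, and $f_ig_j/f_0g_0$ is the class of a monomial in $H^0(K_f\wotimes K_g)$. Hence $\Rat(R)$ has finite meets, given by tensor products.

\begin{defn}[\cf {\cite[Definition 4.30]{BK}}]
The site $\Spa^h_\Zar(R)$ is $\Rat(R)$, where a family of elements below $f$ covers $f$ if a finite subfamily is conservative on $K_f$-modules. The site $\Spa^h_\Rat(R)$ is $\Rat(R)$ with the topology generated by the standard rational covers, their base changes, and the empty cover of $0$.
\end{defn}

\begin{thm} \label{thm:sheaf}
A finite family $g^{(1)},\dots,g^{(m)}\le f$ is a cover in $\Spa^h_\Zar(R)$ if and only if
\begin{equation} \label{eq:cover}
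K_f\wotimes C(K_{g^{(1)}},\dots,K_{g^{(m)}})\ \text{ is contractible.}
\end{equation}
The two sites define spectral spaces with a continuous map $|\Spa^h_\Zar(R)|\to|\Spa^h_\Rat(R)|$, and $\mathcal O$ is a derived sheaf on both, with global sections $R$.
\end{thm}
\begin{proof}
Let $C$ be the second factor in \eqref{eq:cover}. On underlying complexes, base change from $K_f$ to $K_{g^{(l)}}\simeq K_f\wotimes K_{g^{(l)}}$ is $(-)\wotimes K_{g^{(l)}}$. It kills $K_f\wotimes C$ by Proposition \ref{prop:epi}, so conservativity implies \eqref{eq:cover}. Conversely, a $K_f$-module $M$ killed by all these functors satisfies $M\cong M\wotimes C$. This is a retract of $M\wotimes K_f\wotimes C$, which vanishes if \eqref{eq:cover} holds.

Condition \eqref{eq:cover} says that $\mathcal O(f)$ is the homotopy limit of the values of $\mathcal O$ on the intersections of members of the family. Conservative families are stable under base change and composition, so this is the sheaf condition on $\Spa^h_\Zar(R)$. By Theorem \ref{thm:tate} the topology of $\Spa^h_\Rat(R)$ is coarser. This gives the sheaf property there, and also the continuous map. Lastly, by Stone duality, a meet-semilattice with a topology generated by finite covers has the same sheaves as a spectral space (\cf \cite[II.2.11 and II.3]{Joh}).
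\end{proof}

\subsection{Bornological rings}

The same proofs give \cite[Theorems 4.37 and 4.38]{BK}, without assuming that the ring is a limit or a colimit of Banach rings.

\begin{cor}
Let $R$ be any commutative algebra in the category of complete non-Archimedean bornological modules over a Banach ring $A$, and put $R\lt X\gt=R\wotimes_AA\lt X\gt$. Then Proposition \ref{prop:epi} and Theorems \ref{thm:tate} and \ref{thm:sheaf} hold for $R$, with bornological algebras in place of Banach algebras.
\end{cor}
\begin{proof}
Read $c^0(S)$ as the base change to $R$ of the corresponding $A$-module, and take $Q$ to be a polynomial algebra in Remark \ref{rmk:simplicial}. We have applied Lemma \ref{lemma:shift} only when $x$ is a monomial in the variables. The only maps defined by infinite sums are then $\sigma$, $\sum x^m\sigma^m$, the contraction $s$, and the products and actions of power series. None of them involves the $f_j$ or the $u_j$: they are base changes of bounded maps over $A$. Every other map or homotopy is obtained from maps over $A$ and multiplications by elements of $R$ through finitely many sums and compositions. So the proofs apply unchanged.
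\end{proof}

\subsection{Comparison with the Huber spectrum}

Now let $R$ be a Banach ring with a topologically nilpotent unit $\varpi$. Let $\Spa(R)=\Spa(R,R^\circ)$, where $R^\circ$ is the ring of power-bounded elements. We use two basic facts about valuations, neither of which involves the structural pre-sheaf (\cf \cite[\S3]{Hub93}, \cite[Proposition 2.3.10]{SW}).
\begin{itemize}
\item[(a)] $\Spa(R)$ is spectral. The sets $U_f=\{v : v(f_j)\le v(f_0)\text{ for all }j\}$, for $f$ unimodular, are a basis of quasi-compact opens, and $U_f\cap U_g=U_{fg}$.
\item[(b)] Let $(S,S^+)$ be a complete Huber pair. An element $y\in S$ is a unit if $v(y)\ne0$ for all $v\in\Spa(S,S^+)$, and it lies in $S^+$ if $v(y)\le1$ for all such $v$.
\end{itemize}

\begin{lemma} \label{lemma:inclusion}
If $U_f\subset U_g$, then $f\le g$.
\end{lemma}
\begin{proof}
Write $H^0(K_f)=P/J$ with $P=R\lt X\gt$. Let $S=P/\overline J$, and let $S^+$ be the integral closure of the image of $P^\circ$. Every point of $\Spa(S,S^+)$ restricts to a point of $U_f\subset U_g$. By (b), $g_0$ is a unit of $S$ and $g_j/g_0\in S^+$. Each element of $\overline J$ is congruent modulo $J$ to an element of norm less than $1$. Hence $g_0$ is already a unit of $P/J$. For the same reason, after changing the constant term of an equation of integral dependence, a lift $x\in P$ of $g_j/g_0\in P/J$ satisfies
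\[ p(x)\in J,\qquad p(Z)=Z^r+a_1Z^{r-1}+\dots+a_r,\qquad a_i\in P^\circ,\quad r\ge1. \]

By the proof of Lemma \ref{lemma:shift}, it remains to see that $1-x\sigma$ is an equivalence of $K_f\lt Y\gt$. Dividing $p(Z)-p(x)$ by $Z-x$ and reversing the coefficients gives a polynomial $q$ over $P$ with
\[ (1-x\sigma)q(\sigma)=(1+a_1\sigma+\dots+a_r\sigma^r)-p(x)\sigma^r. \]
The last term is null-homotopic. The bracket on the right is invertible, because its inverse power series has coefficients in the bounded ring $\Z[a_1,\dots,a_r]$. The two factors on the left commute, so both are equivalences.
\end{proof}

\begin{thm} \label{thm:comparison}
The rule $U_f\mapsto K_f$ is a well-defined functor from the site of rational subsets of $\Spa(R)$ to $\Spa^h_\Rat(R)$, and it preserves finite intersections and covers. It therefore induces continuous maps
\[ |\Spa^h_\Zar(R)|\to|\Spa^h_\Rat(R)|\to\Spa(R), \]
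and $U_f\mapsto K_f$ is a derived sheaf on $\Spa(R)$ itself.
\end{thm}
\begin{proof}
By Lemma \ref{lemma:inclusion} and (a), only finite covers $U_f=U_{g^{(1)}}\cup\dots\cup U_{g^{(m)}}$ need attention. If $m=0$, then $U_f=U_{(0,1)}$ and $K_f\simeq0$. Otherwise we use the products of \cite[Lemma 2.6]{Hub94}. The elements $g^{(1)}_{j_1}\cdots g^{(m)}_{j_m}$ generate the unit ideal, so some $\varpi^r$ is an $R^\circ$-linear combination of them. At every point $v$, their largest value thus exceeds $v(\varpi^{r+1})$.

Let $h$ be the unimodular tuple formed by $\varpi^{r+1}$ and the products having some $j_l=0$. At a point of $U_f$, one of these products is largest among all products. So the locus in $U_f$ where $\varpi^{r+1}$ is largest in $h$ is empty. Where a product with $j_l=0$ is largest in $h$, each of its factors is largest in its own tuple, so that locus lies in $U_{g^{(l)}}$. By Lemma \ref{lemma:inclusion}, the base change to $K_f$ of the standard rational cover of $h$ refines the family $(K_{g^{(l)}})$, which is therefore a cover. The sheaf on $\Spa(R)$ is the direct image of $\mathcal O$.
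\end{proof}

\begin{rmk} \label{rmk:direction}
Over a valued field this is the comparison of \cite[Proposition 4.34]{BK}. It is written there as $\Spa(R)\to|\Spa^h_\Zar(R)|$, which is the direction of the functor. The proof given there maps $|\Spa^h_\Zar(R)|$ to a projective limit equal to $\Spa(R)$, so on points it goes in the same direction as ours. Example \ref{exa:sequences} shows that in general no map of spaces in the other direction pulls the open set defined by $K_f$ back to $U_f$.
\end{rmk}

\section{Examples} \label{sec:examples}

In this section $k$ is a complete non-trivially valued non-Archimedean field. We recover the two cases in \cite[Propositions 4.31 and 5.5]{BK} where the three spectra agree. We use Huber's theorem that, for a strictly affinoid $k$-algebra $R_0$, the points given by maximal ideals meet every non-empty constructible subset of $\Spa(R_0)$ (\cf \cite[\S4]{Hub93}).

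\begin{prop} \label{prop:equivalence}
Let $R=R_0\oplus R_1$ be a Banach $k$-algebra, where $R_0$ is a closed strictly affinoid subalgebra and $R_1$ is a closed nilpotent ideal, possibly zero. Then the functor of Theorem \ref{thm:comparison} is an isomorphism of sites for both topologies. Hence
\[ \Spa(R)\cong|\Spa^h_\Rat(R)|\cong|\Spa^h_\Zar(R)|. \]
\end{prop}
\begin{proof}
It is enough to show that \eqref{eq:cover}, for arbitrary unimodular tuples, implies $U_f\subset\bigcup_lU_{g^{(l)}}$. The case $m=1$ is then the converse of Lemma \ref{lemma:inclusion}, and the general case shows that every cover of $\Spa^h_\Zar(R)$ comes from $\Spa(R)$.

Valuations vanish on $R_1$, so $\Spa(R)=\Spa(R_0)$. If the inclusion fails, it therefore fails at a point $v$ given by a bounded map from $R$ to a finite extension $L$ of $k$. As $v\in U_f$, Lemma \ref{lemma:shift} gives $L\wotimes K_f\simeq L$. For $g=g^{(l)}$ we have $v(g_j)>v(g_0)$ for some $j$. Then $g_0X_j-g_j$ is a unit of $L\lt X\gt$, and $L\wotimes K_g$ is contractible. So the base change to $L$ of the complex in \eqref{eq:cover} is equivalent to $L$, a contradiction.
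\end{proof}

\begin{exa}
Let $\rho=|\varpi|$ for some $\varpi\in k$ with $0<|\varpi|<1$. Let $R$ be the completion of $k[T,T^{-1},Z]/(Z^2)$ for the weighted maximum norm with $|T^m|=\rho^{-|m|}$ and $|ZT^m|=\rho^{|m|}$. This is the non-sheafy ring of \cite[Example 5.4]{BK}, which comes from \cite{BV} and goes back to Rost. The series without $Z$ form the affinoid algebra of the annulus $\rho\le|T|\le\rho^{-1}$, and the series in the monomials $ZT^m$ form a closed ideal of square zero. So Proposition \ref{prop:equivalence} applies.
\end{exa}

\begin{exa} \label{exa:sequences}
Let $R$ be the ring of bounded sequences $(x_m)_{m\ge1}$ in $k=\mathbb C_p$, and let $\mathfrak n$ be the ideal of null sequences. Choose $a\in R$ with $|a_m|>1$ and $|a_m|^m\to1$, and put $b=(a_m^m)$. Let $t$ be $a$ or $b$. By Gauss's lemma in each coordinate, multiplication by $X-t$ on $R\lt X\gt$ does not decrease norms. So the ideal $(X-t)$ is closed, and $K_{(1,t)}$ is a strict resolution of the quotient. Each $X-t_m$ is a unit of $k\lt X\gt$, so this ideal contains $\mathfrak n$. As $t$ has norm $1$ in $R/\mathfrak n$, the quotient is $R/\mathfrak n$. Hence $(1,a)$ and $(1,b)$ define the same element of $\Rat(R)$.

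However, $U_{(1,a)}\ne U_{(1,b)}$. To see this, fix a non-principal ultrafilter. Let $\Gamma$ be the ultrapower of $\mathbb R_{>0}$ modulo the convex subgroup generated by $(|a_m|)$. Put $v(x)=0$ if $|x_m|$ tends to $0$ along the ultrafilter, and otherwise let $v(x)\in\Gamma$ be the class of $(|x_m|)$. This valuation is at most $1$ on $R^\circ$, and it is continuous because $|a_m|\to1$. It satisfies $v(a)=1<v(b)$.

The ring $R$ is perfectoid, hence stably uniform. So the identification of sites stated for such rings in \cite[Theorem 5.3]{BK} is not always given by $U_f\mapsto K_f$. This does not affect their main theorem.
\end{exa}

\section{Conclusions}

We close with two comments on the scope of the argument.
\begin{itemize}
\item[-] A contraction survives every additive functor. Theorem \ref{thm:tate} therefore gives acyclicity with coefficients in any Banach or bornological module, with no flatness assumption.
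\item[-] We never compute the cohomology of $K_f$. Noetherian or uniformity hypotheses enter only in the separate question of whether $K_f$ is a resolution of Huber's ring of functions on $U_f$. The derived sheaf property does not depend on the answer, and we have not discussed it.
\end{itemize}

\end{document}
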